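\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the formula for the cohomology of simple Shimura varieties at split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

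\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chi and Haines on the cohomology of Kottwitz's simple Shimura varieties at split primes, where the local group need not be quasi-split. The proof uses no integral model at the given prime, and it yields the formula for the action of the whole local group rather than a parahoric subgroup. The main step is a base change theorem for the unitary group of an arbitrary division algebra with involution. We prove it by counting isolated fixed points on two compact manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Kottwitz \cite{Kot92} determined, at almost all primes, the Galois action on the cohomology of the compact Shimura varieties attached to division algebras with involution. Scholze and Shin \cite{SS13} extended his formula to bad primes at which the group is a product of Weil restrictions of general linear groups, and Chi and Haines \cite{CH25} extended it to inner forms of such products. Both extensions count points on the bad fiber. In this paper we prove the theorem of Chi and Haines, in a stronger form, without looking at that fiber.

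\subsection{Main results}
Let $F$ be a CM field and $F_0$ its maximal totally real subfield. Let $D$ be a central division algebra of dimension $n^2$ over $F$, with an involution $*$ of the second kind, and let $G$ be the unitary similitude group of $(D,*)$ over $\Q$. Let $\Sh_K$ be the Shimura varieties of \cite{Kot92}, with cocharacter $\mu$, reflex field $E$ and dimension $d$; see \S\ref{sec:setup}. An algebraic representation $\xi$ of $G$ defines $\ell$-adic local systems $\mathcal F_\xi$, and we put
\[H^i_\xi=\varinjlim_K H^i_{\text{\'et}}(\Sh_K\otimes_E\bar\Q,\mathcal F_\xi),\qquad H^*_\xi=\sum_i(-1)^iH^i_\xi .\]
Call a rational prime \emph{split} if every place of $F_0$ above it splits in $F$.

\begin{thm}\label{thm:main}
Let $p\ne\ell$ be a split prime and $\mathfrak p$ a place of $E$ above $p$. In the Grothendieck group of representations of $G(\A_f)\times W_{E_{\mathfrak p}}$ we have
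\[H^*_\xi=\sum_{\pi_f}a(\pi_f)\,\pi_f\otimes(r_{-\mu}\circ\varphi_{\pi_p}|_{W_{E_{\mathfrak p}}})|\cdot|^{-d/2}.\]
\end{thm}

Here $\pi_f$ runs over the irreducible admissible representations of $G(\A_f)$, the integer $a(\pi_f)$ is that of \cite[p.\,657]{Kot92}, and $\varphi_{\pi_p}$ is the semisimple $L$-parameter of $\pi_p$.

Restricting from $G(\Q_p)$ to a parahoric subgroup gives the main theorem of Chi and Haines \cite[Theorems 1.1.1 and 4.3.1]{CH25}, under exactly their hypotheses. The version with all of $G(\Q_p)$ is stated as an expectation in \cite[Remark 4.3.2]{CH25}; see \cite[\S5]{SS13} for cases known under further assumptions. The formula for the semisimple local zeta function follows by taking $\xi$ trivial and passing to $K$-invariants.

Chi and Haines reach their theorem through two local results on Scholze's test functions \cite[Theorems 1.1.2 and 1.1.3]{CH25}. Those functions do not appear here, and we neither use nor reprove the two results. No statement of \cite{CH25} or \cite{SS13} enters our proof. Neither do Igusa stacks, which give a weaker form of local-global compatibility for a much larger class of Shimura varieties \cite{DHKZ26}.

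\subsection{Strategy of proof}
Suppose we can attach to $\pi_f$ a global Galois representation that has the predicted restrictions both at $\mathfrak p$ and at enough good primes. Then Kottwitz's theorem and Chebotarev's theorem finish the proof. This idea is known: it appears in \cite[Th\'eor\`eme A.7.2]{Far04}, in \cite[\S8]{SS13} and in \cite[Corollary 5.3.2]{CH25}. In \cite{CH25} it is applied only to an auxiliary datum, for which $F$ contains an imaginary quadratic field and $D$ satisfies the local conditions required by the available base change theorems. The result is then carried over to the given datum by means of deformation spaces of $p$-divisible groups, point counts at $p$ for both data, and the trace formula of a third group.

We apply the idea to the given datum itself. The imaginary quadratic field is replaced by the reflex field of a CM type that is stable under the decomposition group at $p$. It remains to prove base change from the unitary group to $D^\times$, with no local condition on $D$ and with control above $p$. This is Theorem \ref{thm:BC}.

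To prove it we compare the Lefschetz numbers of Hecke correspondences on two compact manifolds. One Iwahori--Hecke operator at an auxiliary place makes all fixed points isolated and all centralizers tori. The fixed points on the two sides are then sorted by the same hermitian elements of $D$, and the two counts can be compared by hand. We need no transfer theorem, Tamagawa number, Kottwitz sign or archimedean pseudo-coefficient.

Base change theorems of this kind are proved by the trace formula, under various hypotheses, in \cite{Clo91,CL99,HT01,HL04,Lab11}, and our comparison is an elementary version of the one in \cite{CL99}. We also borrow the following ideas.
\begin{itemize}
\item The absence of endoscopy for division algebras, and the use of purity to control signs, are due to Kottwitz \cite{Kot92}.
\item The unramified case of Lemma \ref{lem:local} is an instance of \cite{Kot86}. We include a direct proof.
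\item Regular Iwahori functions were used to simplify trace formulas by Flicker \cite{Fli90}.
\item Liftings were obtained from twisted topological trace formulas by Weselmann \cite{Wes12}.
\end{itemize}

The substantial results that we quote are Kottwitz's theorem at good primes, Deligne's purity theorem, the Jacquet--Langlands correspondence, the description of the discrete spectrum of $\GL_n$, and the existence of Galois representations for conjugate self-dual cusp forms on $\GL_n$. We use the last of these in its now standard general form, whereas \cite{CH25} needs only the case with a square-integrable component \cite{HT01}. It is a statement about the split group $\GL_n$ alone.

\subsection{Organization of the article}
In \S\ref{sec:prep} we attach Galois representations to automorphic representations of $D^\times$. In \S\ref{sec:shimura} we recall the Shimura varieties and their cohomology at good primes, state the base change theorem, and deduce Theorem \ref{thm:main} from it. In \S\ref{sec:BC} we prove the base change theorem.

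\subsection{Notations}
We take $\bar\Q\subset\C$ and fix an isomorphism $\bar\Q_\ell\cong\C$. Absolute Galois groups are written $\Gamma_k$ and Weil groups $W_k$. Uniformizers correspond to geometric Frobenius elements, so the cyclotomic character restricts to $|\cdot|$ on Weil groups at places prime to $\ell$. Complex conjugation on a CM field is written $c$ or $x\mapsto\bar x$.

The letter $v$ denotes a place of $F_0$ and $w$ a place of $F$. For an $F_0$-algebra $B$ we put $B_v=B\otimes_{F_0}F_{0,v}$. We write $\wt G$ for $D^\times$ regarded as a group over $\Q$, and we set
\[\theta(g)=(g^*)^{-1},\qquad \cN\delta=\delta\,\theta(\delta),\qquad U=\wt G^\theta,\qquad U_v=\{g\in D_v: gg^*=1\}.\]
Note that $\cN(g^{-1}\delta\theta(g))=g^{-1}(\cN\delta) g$. If $v=ww^c$ splits in $F$, the projections of $U_v$ to $D_w^\times$ and to $D_{w^c}^\times$ are isomorphisms. They identify $D_v^\times$ with $U_v\times U_v$, and $\theta$ with the exchange of the two factors.

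\section{Preparations in representation theory}\label{sec:prep}

\subsection{Semisimple parameters}
Let $k$ be a non-archimedean local field of characteristic $0$. The semisimple parameter $\varphi_u$ of an irreducible representation $u$ of $\GL_n(k)$ is the direct sum of the representations of $W_k$ attached to the members of its cuspidal support. Let $u'$ be an irreducible representation of an inner form of $\GL_n(k)$, with cuspidal support $\{u'_i\}$. Then $\varphi_{u'}=\bigoplus_i\varphi_{\mathrm{JL}(u_i')}$, where $\mathrm{JL}$ is the Jacquet--Langlands correspondence for essentially square-integrable representations.

\begin{lem}\label{lem:LJ}
If the characters of $u$ and $u'$ agree, up to a constant sign, on regular semisimple elements with the same characteristic polynomial, then $\varphi_u\cong\varphi_{u'}$.
\end{lem}
\begin{proof}
Suppose first that $u'$ is essentially square-integrable and $u=\mathrm{JL}(u')$. Then the segment of $u$ is the concatenation of the segments of the $\mathrm{JL}(u'_i)$, by the classification in \cite{DKV84} and \cite[\S2]{Tad90}, and the claim follows.

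In general, $u$ is a $\Z$-linear combination of products $\delta_1\times\dots\times\delta_r$ of essentially square-integrable representations, each product having the cuspidal support of $u$. The map of Grothendieck groups defined by the character relation sends such a product either to $0$ or to $\pm\,\delta'_1\times\dots\times\delta'_r$, where $\mathrm{JL}(\delta_i')=\delta_i$ \cite[\S2.7]{Bad08}. So $u'$ is a constituent of one of the latter products, and $\varphi_{u'}=\bigoplus\varphi_{\delta_i'}=\bigoplus\varphi_{\delta_i}=\varphi_u$.
\end{proof}

\subsection{Galois representations}
An automorphic representation of $\GL_n(\A_F)$ or of $\wt G(\A)$ is \emph{regular algebraic} if, at each embedding $F\to\C$, its infinitesimal character consists of $n$ distinct elements of $\frac{n-1}2+\Z$. Equivalently, it has the infinitesimal character of an irreducible algebraic representation.

The next theorem is the work of many authors, in particular \cite{Clo91,HT01,Shi11,ChH13}. See \cite[Theorem 2.1.1]{BGGT14} for a statement that contains it.

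\begin{thm}\label{thm:GLn}
Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\GL_m(\A_F)$ with $\Pi^c\cong\Pi^\vee\otimes|\det|^t$ for some $t\in\Z$. There is a continuous representation $\rho:\Gamma_F\to\GL_m(\bar\Q_\ell)$, unramified almost everywhere, with $(\rho|_{W_{F_w}})^{\rm ss}\cong\varphi_{\Pi_w}|\cdot|^{(1-m)/2}$ for all finite $w\nmid\ell$.
\end{thm}

\begin{prop}\label{prop:Galois}
Let $\Pi\subset L^2(\wt G(\Q)\R_{>0}\backslash\wt G(\A))$ be irreducible and regular algebraic, with $\Pi_f\circ\theta\cong\Pi_f$. Then the conclusion of Theorem \ref{thm:GLn} holds for $\Pi$, with $m=n$.
\end{prop}
\begin{proof}
The algebra $D$ splits at the infinite places. By \cite[Theorem 5.1]{Bad08} there is a discrete automorphic representation $\Pi'$ of $\GL_n(\A_F)$ that agrees with $\Pi$ wherever $D$ splits, and whose other components are related to those of $\Pi$ as in Lemma \ref{lem:LJ}. So $\varphi_{\Pi'_w}\cong\varphi_{\Pi_w}$ for all finite $w$.

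By \cite{MW89} we have $n=n_0n_1$, and there is a unitary cuspidal representation $\Pi_0$ of $\GL_{n_0}(\A_F)$ such that $\Pi'$ is a constituent of the representation induced from the $\Pi_0|\det|^{s_i}$, where $s_i=\frac{n_1+1}2-i$ and $1\le i\le n_1$. Wherever $D$ splits, $\theta$ is $g\mapsto{}^t\bar g^{-1}$ up to an inner automorphism. Hence $\Pi'^c$ and $\Pi'^\vee$ agree almost everywhere, and the uniqueness of cuspidal support \cite[Theorem 4.4]{JS81} gives $\Pi_0^c\cong\Pi_0^\vee$.

At each embedding of $F$, the infinitesimal character of $\Pi_0|\det|^{s_i}$ is a subset of that of $\Pi$. Therefore $\Pi_0|\det|^{s_i+(n_0-n)/2}$ is regular algebraic and satisfies the hypotheses of Theorem \ref{thm:GLn}. Its Galois representation $\rho_i$ has $(\rho_i|_{W_{F_w}})^{\rm ss}\cong\varphi_{\Pi_{0,w}}|\cdot|^{s_i+(1-n)/2}$. Take $\rho=\bigoplus_i\rho_i$.
\end{proof}

\section{Simple Shimura varieties}\label{sec:shimura}

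\subsection{Basic setup}\label{sec:setup}
\subsubsection{Shimura data}
For a $\Q$-algebra $R$ we have $G(R)=\{g\in D\otimes_\Q R: \nu(g):=gg^*\in R^\times\}$, so that $U=\ker\nu$. We are given an $\R$-algebra homomorphism $h_0:\C\to D\otimes\R$ with $h_0(\bar z)=h_0(z)^*$, such that the involution $x\mapsto h_0(i)^{-1}x^*h_0(i)$ is positive. The Shimura datum is the conjugacy class $X_\infty$ of $h=h_0^{-1}|_{\C^\times}$, and $\mu(t)=h_\C(t,1)$. The varieties $\Sh_K$ are smooth and projective over $E$. The representation $r_{-\mu}$ of $\hat G\rtimes\Gamma_E$ is irreducible of extreme weight $-\mu$ on $\hat G$, and $\Gamma_E$ fixes its highest weight line pointwise.

By additivity we may assume that $\xi$ is irreducible. By Matsushima's formula \cite[Ch.\,VII]{BW00}, $H^i_\xi$ is a semisimple admissible $G(\A_f)$-module. Thus
\[H^i_\xi=\bigoplus_{\pi_f}\pi_f\otimes\sigma^i(\pi_f),\]
where $\sigma^i(\pi_f)$ is a finite-dimensional continuous representation of $\Gamma_E$. Put $\sigma(\pi_f)=\sum_i(-1)^i\sigma^i(\pi_f)$. We call $\pi_f$ \emph{cohomological} if some $\sigma^i(\pi_f)$ is nonzero. In that case $\pi_f$ is the finite part of an automorphic representation whose central character $\omega$ is, at infinity, inverse to that of $\xi$.

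If $q$ is a split prime, then $G(\Q_q)$ is the product of $\prod_{v|q}U_v$ and a central subgroup. So $\pi_q$ restricts to an irreducible representation $\bigotimes_{v|q}\pi_v$. For $w|v$ we write $\pi_w$ for $\pi_v$ regarded as a representation of $D_w^\times$. Then $\pi_{w^c}=\pi_w\circ\theta$.

\subsubsection{A CM type adapted to $p$}\label{sec:CM}
An embedding $j:\bar\Q\to\bar\Q_q$ gives an inclusion $\Gamma_{\Q_q}\subset\Gamma_\Q$. The group $W_j=W_{\Q_q}\cap\Gamma_E$ is the Weil group of the corresponding completion of $E$. Put
\[R_j(\pi_f)=(r_{-\mu}\circ\varphi_{\pi_q}|_{W_j})|\cdot|^{-d/2}.\]
Fix an embedding $j_p$ that induces $\mathfrak p$. The orbits of $\Gamma_{\Q_p}$ on $\mathrm{Hom}(F,\bar\Q)$ correspond to the places of $F$ above $p$, and $c$ fixes none of them. Choose one orbit from each conjugate pair. The union is a CM type $\Phi$ stable under $\Gamma_{\Q_p}$. Let $E_\Phi$ be the fixed field of the stabilizer of $\Phi$ in $\Gamma_\Q$, and let $M=EE_\Phi$.

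\begin{defn}
An embedding $j:\bar\Q\to\bar\Q_q$ is \emph{adapted} if $j(E_\Phi)\subset\Q_q$, that is, if $\Gamma_{\Q_q}$ stabilizes $\Phi$.
\end{defn}
If $j$ is adapted, then $q$ is split and $W_j\subset\Gamma_M$. The embedding $j_p$ is adapted, and so is every $j$ with $j(M)\subset\Q_q$.

By the positivity condition on $h_0$, we can identify $D\otimes\R$ with $\prod_{\tau\in\Phi}M_n(\C)$ in such a way that, on the factor $\tau$,
\begin{equation}\label{eq:real}
h_0(z)=\mathrm{diag}(z1_{a_\tau},\bar z1_{n-a_\tau}),\qquad g^*=J_\tau\,{}^t\bar g\,J_\tau^{-1},\qquad J_\tau=\mathrm{diag}(1_{a_\tau},-1_{n-a_\tau}).
\end{equation}
Then $d=\sum_\tau a_\tau(n-a_\tau)$.

Let $\epsilon\in F\otimes E_\Phi$ be the idempotent supported on $\Phi$. The map $z(t)=\epsilon+t(1-\epsilon)$ is a central cocharacter of $G_{E_\Phi}$ with $\nu(z(t))=t$. It gives a decomposition $G_{E_\Phi}=U_{E_\Phi}\times\Gm$, and $g\mapsto\epsilon g$ identifies $U_{E_\Phi}$ with the unit group of $\epsilon(D\otimes E_\Phi)$. Consequently $\hat G=\GL_n^\Phi\times\Gm$, and $\Gamma_{E_\Phi}$ acts by permuting $\Phi$. By \eqref{eq:real}, the restriction of $r_{-\mu}$ to $\hat G\rtimes\Gamma_M$ is $\bigotimes_{\tau\in\Phi}\bigwedge^{a_\tau}\C^n$. Here $\Gm$ acts by scalar multiplication and $\Gamma_M$ permutes the tensor factors.

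\subsubsection{The parameters at adapted embeddings}
Let $\pi_f$ be cohomological. Define a Hecke character of $E_\Phi$ by
\[\psi=\omega\circ N_{E_\Phi/\Q}\circ z,\]
where the norm is taken in the center of $G$. It is algebraic, and its infinity type depends only on $\xi$. Hence $|\psi|$, which is a power of the id\`ele norm, depends only on $\xi$.

Let $j$ be adapted. Write $\psi_j$ for the component of $\psi$ at the place of $E_\Phi$ defined by $j$, and $\Phi_j$ for the set of places of $F$ defined by the $j\tau$ with $\tau\in\Phi$. Then
\[G(\Q_q)=\prod_{w\in\Phi_j}D_w^\times\times\Q_q^\times,\qquad \pi_q=\bigotimes_{w\in\Phi_j}\pi_w\otimes\psi_j.\]
The parameter $\varphi_{\pi_q}$ is obtained from $\psi_j$ and the $\varphi_{\pi_w}$ by Shapiro's lemma. Explicitly, write
\[\bigoplus_{w\in\Phi_j}\mathrm{Ind}_{W_{F_w}}^{W_{\Q_q}}\varphi_{\pi_w}=\bigoplus_{\tau\in\Phi}\varphi_\tau .\]
The group $W_{\Q_q}$ permutes the $n$-dimensional summands $\varphi_\tau$ as it permutes $\Phi$, and the stabilizer $W_{F_w}$ of $\tau$ acts on $\varphi_\tau$ by $\varphi_{\pi_w}$. With this notation,
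\begin{equation}\label{eq:Rj}
R_j(\pi_f)=\psi_j\,|\cdot|^{-d/2}\otimes\bigotimes_{\tau\in\Phi}{\textstyle\bigwedge^{a_\tau}}\varphi_\tau .
\end{equation}

\subsection{Good primes}
\begin{thm}[Kottwitz, Deligne]\label{thm:good}
Fix $\pi_f$. For almost all primes $q$ and all $j:\bar\Q\to\bar\Q_q$, the representations $\sigma^i(\pi_f)|_{W_j}$ are unramified and the following hold.
\begin{enumerate}
\item We have $\sigma(\pi_f)|_{W_j}=a(\pi_f)R_j(\pi_f)$ as virtual representations.
\item The Frobenius eigenvalues on $\sigma^i(\pi_f)$ have weight $i+m_\xi$, where $m_\xi\in\Z$ depends only on $\xi$.
\end{enumerate}
\end{thm}
Part (1) is \cite[Theorem 1]{Kot92}. Part (2) follows from \cite[Corollaire 3.3.9]{Del80}, because $\mathcal F_\xi$ is a direct summand of a Tate twist of a tensor power of the Tate module of the universal abelian scheme.

\begin{lem}\label{lem:parity}
Suppose that $\sigma^i(\pi_f)\ne0$ and $\sigma^{i'}(\pi_f')\ne0$, and that $\pi_v\cong\pi'_v$ for all $v$ above almost all split primes. Then $i\equiv i'\pmod 2$.
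\end{lem}
\begin{proof}
Choose an adapted $j$ with $q$ large. By Theorem \ref{thm:good}(2), Frobenius eigenvalues from different degrees cannot cancel in $\sigma(\pi_f)$. So part (1) shows that $a(\pi_f)\neq0$, and that $\sigma^k(\pi_f)\ne0$ exactly when $R_j(\pi_f)$ has an eigenvalue of weight $k+m_\xi$. It also shows that $(-1)^k$ is the sign of $a(\pi_f)$ for every such $k$. The same applies to $\pi'_f$. By \eqref{eq:Rj}, $R_j(\pi_f)$ and $R_j(\pi'_f)$ differ by the unitary character $\psi_j/\psi'_j$. Hence $\pi_f$ and $\pi'_f$ occur in the same degrees, and these all have the same parity.
\end{proof}

\subsection{Description of cohomology}
The following theorem will be proved in \S\ref{sec:BC}.

\begin{thm}\label{thm:BC}
Let $\pi_f$ be cohomological. There is an irreducible regular algebraic representation $\Pi\subset L^2(\wt G(\Q)\R_{>0}\backslash\wt G(\A))$ with $\Pi_f\circ\theta\cong\Pi_f$, such that $\Pi_w\cong\pi_w$ for all $w$ above $p$ and for all $w$ above almost all split primes.
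\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $\sigma(\pi_f)|_{W_{j_p}}=a(\pi_f)R_{j_p}(\pi_f)$ for every $\pi_f$. If $\pi_f$ is not cohomological, then $a(\pi_f)=0$ by Theorem \ref{thm:good}(1), and both sides vanish.

Otherwise, take $\Pi$ from Theorem \ref{thm:BC} and $\rho$ from Proposition \ref{prop:Galois}. Write $\mathrm{Ind}_{\Gamma_F}^{\Gamma_\Q}\rho=\bigoplus_{\tau:F\to\bar\Q}\rho_\tau$, with summands permuted by $\Gamma_\Q$. Let $\rho_\psi$ be the $\ell$-adic character of $\Gamma_{E_\Phi}$ attached to $\psi$, and let $\chi$ be the cyclotomic character. The group $\Gamma_M$ preserves $\Phi$ and the function $\tau\mapsto a_\tau$, so it acts on
\[R=\rho_\psi\,\chi^{s}\otimes\bigotimes_{\tau\in\Phi}{\textstyle\bigwedge^{a_\tau}}\rho_\tau,\qquad s=\sum_{\tau\in\Phi}\frac{a_\tau(a_\tau-1)}2\in\Z .\]

Let $j$ be adapted, with $q\ne\ell$ and $\Pi_w\cong\pi_w$ for all $w|q$. The trace of $g\in W_j$ on $\bigotimes\bigwedge^{a_\tau}\rho_\tau$ is a product over the cycles of $g$ on $\Phi$. By Proposition \ref{prop:Galois}, a cycle of length $m$ through $\tau$ contributes
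\[\tr\big(g^m\mid{\textstyle\bigwedge^{a_\tau}}\rho_\tau\big)=|g|^{ma_\tau(1-n)/2}\,\tr\big(g^m\mid{\textstyle\bigwedge^{a_\tau}}\varphi_\tau\big).\]
Since $s+\frac{1-n}2\sum_\tau a_\tau=-\frac d2$, comparison with \eqref{eq:Rj} gives
\begin{equation}\label{eq:traces}
\tr(g\mid R)=\tr(g\mid R_j(\pi_f))\qquad\text{for all }g\in W_j .
\end{equation}

By \eqref{eq:traces} and Theorem \ref{thm:good}(1), the continuous virtual characters of $\sigma(\pi_f)|_{\Gamma_M}$ and $a(\pi_f)R$ agree at the Frobenius elements of almost all primes of $M$ of degree one over $\Q$. These primes have density one, so the characters agree on $\Gamma_M$ by Chebotarev's theorem. Now restrict to $W_{j_p}=W_{E_{\mathfrak p}}\subset\Gamma_M$ and apply \eqref{eq:traces} with $j=j_p$.
\end{proof}

\section{Proof of the base change theorem}\label{sec:BC}

\subsection{The Lefschetz formula}
\subsubsection{Two towers of compact manifolds}
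We use the coordinates \eqref{eq:real}. Let $X$ be the component of $X_\infty$ containing $h$. It is the symmetric space of $U(\R)$, and it parametrizes families of $J_\tau$-positive subspaces of $\C^n$ of dimension $a_\tau$. Let
\[\wt X=\wt G(\R)\big/\R_{>0}\textstyle\prod_{\tau}\mathrm U(n)\]
be the space of families of positive definite hermitian forms on $\C^n$, indexed by $\Phi$, up to a common scalar. The group $\wt G(\R)\rtimes\langle\theta\rangle$ acts on $\wt X$ by isometries.

Let $V$ be the space of $\xi$. Since $\wt G(\R)=\GL_n(\C)^\Phi$ is the complexification of $U(\R)$, the restriction of $\xi$ to $U(\R)$ extends to an irreducible holomorphic representation of $\wt G(\R)$. We call it $\xi$ again. On $\wt V=V\otimes V$, let $g\in \wt G(\R)$ act by $\xi(g)\otimes\xi(\theta g)$ and let $\theta$ exchange the factors. Then $\wt V$ is an irreducible algebraic representation of $\wt G$, trivial on $\R_{>0}$, and
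\begin{equation}\label{eq:swap}
\tr(\delta\theta\mid\wt V)=\tr\xi(\cN\delta).
\end{equation}

Let $(\mathsf G,\vartheta,\mathsf X,\mathsf V)$ be either $(U,1,X,V)$ or $(\wt G,\theta,\wt X,\wt V)$. For small $K$, the group $\mathsf G(\Q)$ acts freely on $\mathsf X\times\mathsf G(\A_f)/K$. The quotient $Y_K$ is a compact manifold because $D$ is a division algebra. Put $\mathsf H^i=\varinjlim_KH^i(Y_K,\mathsf V)$. In the two cases we write $H^i_U$ and $\wt H^i$ for this space.

By Matsushima's formula, $\mathsf H^i$ is a semisimple admissible $\mathsf G(\A_f)$-module. By the same formula and Wigner's lemma \cite[Ch.\,I, VII]{BW00}, each constituent of $\wt H^i$ is the finite part of a regular algebraic $\Pi\subset L^2(\wt G(\Q)\R_{>0}\backslash\wt G(\A))$.

The cohomology is computed by $\mathsf G(\Q)$-equivariant $\mathsf V$-valued forms $\alpha$ on $\mathsf X\times\mathsf G(\A_f)$. We let $\vartheta$ act on them by $(\vartheta\alpha)(x,g)=\vartheta\cdot\alpha(\vartheta x,\vartheta g)$.

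\subsubsection{Isolated fixed points}
For $\delta\in\mathsf G(\Q)$, let $Z_\delta=\{g\in\mathsf G(\Q):g^{-1}\delta\vartheta(g)=\delta\}$.

\begin{lem}\label{lem:Lefschetz}
Let $\phi\in C_c^\infty(\mathsf G(\A_f))$. Suppose that $\delta\vartheta$ has at most one fixed point on $\mathsf X$ whenever $\delta\in\mathsf G(\Q)$ and $\phi(g^{-1}\delta\vartheta(g))\ne0$ for some $g\in\mathsf G(\A_f)$. Then
\[\sum_i(-1)^i\tr(\phi\vartheta\mid\mathsf H^i)=\sum_\delta\tr(\delta\vartheta\mid\mathsf V)\int_{Z_\delta\backslash\mathsf G(\A_f)}\phi(g^{-1}\delta\vartheta(g))\,dg .\]
The sum on the right runs over the $\vartheta$-conjugacy classes in $\mathsf G(\Q)$ for which $\delta\vartheta$ has exactly one fixed point, and it has finitely many nonzero terms.
\end{lem}
\begin{proof}
By linearity we may take $\phi=1_{KaK}$, with $K$ small, $\vartheta$-stable and of volume $1$. Then $\phi\vartheta$ is induced by the correspondence
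\[\mathsf G(\Q)\backslash\{(x,gK,g'K):g^{-1}g'\in KaK\},\]
which maps to $Y_K$ by the two finite coverings $(x,gK)$ and $(\vartheta x,\vartheta(g')K)$. A point is fixed when $(x,g'K)=\delta(\vartheta x,\vartheta(g)K)$ for some $\delta\in\mathsf G(\Q)$, which is then unique. So the fixed points are the $\mathsf G(\Q)$-orbits of triples $(\delta,x,gK)$ with $\delta\vartheta x=x$ and $g^{-1}\delta\vartheta(g)\in KaK$.

Near such a point the correspondence is the graph of the isometry $(\delta\vartheta)^{-1}$, and it acts on the coefficients by $\delta\vartheta$. The differential $u$ of this isometry at $x$ is orthogonal. It has no eigenvalue $1$, since otherwise a geodesic would be fixed pointwise. Hence $\det(1-u)>0$, and the fixed point is isolated of index $1$. By the Lefschetz fixed point theorem, the left side is the sum of $\tr(\delta\vartheta\mid\mathsf V)$ over the finitely many fixed points. Finally, $Z_\delta$ fixes $x$, so it acts freely on $\mathsf G(\A_f)/K$. The integral therefore counts the fixed points belonging to the class of $\delta$.
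\end{proof}

\subsection{Test functions}\label{sec:test}
Fix a $*$-stable $\cO_F$-order $\cO\subset D$, with completions $\cO_v\subset D_v$. Let $S$ be a finite set of finite places of $F_0$, large enough that every finite $v\notin S$ is unramified in $F$, has at least $n$ elements in its residue field, and satisfies $\cO_v\cong M_n(\cO_{F_v})$. Fix an integer $m\geq2$. Fix also a place $v_0\notin S$ that splits in $F$ and does not divide $p$. Let $I$ be the standard Iwahori subgroup of $U_{v_0}\cong\GL_n(F_{0,v_0})$.

Writing $q$ for the residue characteristic of $v$, define $\theta$-stable compact open subgroups of $D_v^\times$ by
\[\wt K_v=1+q^m\cO_v\quad(v\in S),\qquad \wt K_{v_0}=I\times I,\qquad \wt K_v=\cO_v^\times\quad\text{otherwise}.\]
Put $K_v=\wt K_v\cap U_v$. We give $\wt K_v$ and $K_v$ volume $1$. We now define functions $f=\bigotimes f_v$ on $U(\A_f)$ and $\phi=\bigotimes\phi_v$ on $\wt G(\A_f)$.

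\subsubsection{Places that split in $F$}
Choose $w|v$, and let $D_w^\times$ be the first factor of $D_v^\times=U_v\times U_v$. Let $f_v$ be any element of the Hecke algebra $\cH(U_v,K_v)$, equal to $1_{K_v}$ for almost all $v$, and put $\phi_v=f_v\otimes1_{K_v}$.

At $v_0$ we require $f_{v_0}=1_{It^rI}$ for some $r\ge1$, where $t=\mathrm{diag}(\varpi^{n-1},\dots,\varpi,1)$ and $\varpi$ is a uniformizer. By \cite{IM65}, the element $1_{ItI}$ is invertible in $\cH(U_{v_0},I)$, and its $r$-th power is $1_{It^rI}$.

Every $g\in It^rI$ has $n$ distinct eigenvalues. Indeed $g^k\in It^{rk}I$ for all $k\ge1$, so $\bigwedge^ig^k$ and $\bigwedge^it^{rk}$ have the same operator norm. By the spectral radius formula, the eigenvalues of $g$ and of $t^r$ have the same absolute values.

\subsubsection{Places that do not split in $F$}
Put $Q_v=\{kk^*:k\in\wt K_v\}$. This set is compact, and it is open in the space of hermitian elements of $D_v$ because $k\mapsto kk^*$ is a submersion. For $v\notin S$ it consists of all hermitian elements of $\cO_v^\times$, by Lang's theorem and Hensel's lemma. We take $f_v=1_{K_v}$ and $\phi_v=1_{\Omega_v}$, where
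\[\Omega_v=\cO_v^\times\quad(v\notin S),\qquad \Omega_v=\Big\{\delta\in D_v^\times:\ \cN\delta\in\wt K_v,\ \ \delta\in\tfrac{1+\cN\delta}2\,Q_v\Big\}\quad(v\in S).\]
The second set is compact and open. Indeed, $\cN\delta\in\wt K_v$ is an open and closed condition, and it implies $\frac{1+\cN\delta}2\in1+q^{m-1}\cO_v\subset\cO_v^\times$. Under this condition, the element $2(1+\cN\delta)^{-1}\delta=2(\delta^{-1}+(\delta^{-1})^*)^{-1}$ is hermitian and depends continuously on $\delta$.

\begin{prop}\label{prop:comparison}
For all such pairs $(f,\phi)$ we have
\[\sum_i(-1)^i\tr(\phi\theta\mid\wt H^i)=\kappa\sum_i(-1)^i\tr(f\mid H_U^i),\qquad\kappa=\frac12\prod_{\tau\in\Phi}2^n\binom n{a_\tau}^{-1}.\]
\end{prop}
The proof occupies the next subsection.

\subsection{Counting fixed points}
\subsubsection{Admissible elements}\label{sec:admissible}
\begin{defn}
An element $\gamma\in D^\times$ is \emph{admissible} if $L=F[\gamma]$ is a CM field of degree $n$ over $F$ and $\gamma\bar\gamma=1$.
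\end{defn}
Let $\gamma$ be admissible, and let $L_0$ be the maximal totally real subfield of $L$. By Hilbert's Theorem 90, choose $\lambda\in L^\times$ with $\lambda/\bar\lambda=\gamma$. By the Skolem--Noether theorem, the set
\[\mathcal M=\{u\in D: u\gamma^*=\bar\gamma u\}=\{u\in D:ux^*=\bar xu\text{ for all }x\in L\}\]
is a one-dimensional left $L$-vector space. It is stable under $*$, and $(xu)^*=\bar xu^*$ for $x\in L$ and $u\in\mathcal M$. By Galois descent, $\mathcal M=Lb$ for some $b=b^*\in D^\times$.

For $\delta,g\in D^\times$ we claim that
\begin{equation}\label{eq:param}
\cN\delta=\gamma\iff\delta\in\lambda L_0^\times b,\qquad\qquad g^{-1}\gamma g\in U\iff gg^*\in L_0^\times b .
\end{equation}
The equation $\cN\delta=\gamma$ says that $\delta=\gamma\delta^*$. Applying $*$ gives $\delta\gamma^*=\delta^*=\bar\gamma\delta$, so $\delta=xb$ with $x\in L^\times$. For such a $\delta$ the equation reads $x=\gamma\bar x$, which means $x\in\lambda L_0^\times$. Next, $g^{-1}\gamma g$ is unitary if and only if $\gamma gg^*\gamma^*=gg^*$, that is, if and only if the hermitian element $gg^*$ lies in $\mathcal M$. This proves \eqref{eq:param}. The same argument applies in each $D_v$.

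\begin{lem}\label{lem:fixed}
\begin{enumerate}
\item If $\gamma\in U(\Q)$ has a fixed point on $X$ and $f(g^{-1}\gamma g)\ne0$ for some $g$, then $\gamma$ is admissible. If $\delta\in D^\times$, if $\delta\theta$ has a fixed point on $\wt X$, and if $\phi(g^{-1}\delta\theta(g))\ne0$ for some $g$, then $\cN\delta$ is admissible.
\item An admissible $\gamma\in U(\Q)$ has exactly one fixed point on $X$. If $\cN\delta$ is admissible, then $\delta\theta$ has exactly one fixed point on $\wt X$.
\end{enumerate}
\end{lem}
\begin{proof}
In the twisted case put $\gamma=\cN\delta=(\delta\theta)^2$.

(1) In both cases $\gamma$ is conjugate, at the chosen place above $v_0$, to an element of $It^rI$. So it has $n$ distinct eigenvalues, and the field $F[\gamma]$ has degree $n$ over $F$. Since $\gamma$ fixes a point of $X$ or $\wt X$, its eigenvalues at all $\tau\in\Phi$ have a common absolute value. This value is $1$, because $\Nrd\gamma\cdot\overline{\Nrd\gamma}=1$. Thus in every complex embedding of $F[\gamma]$, complex conjugation acts by $c$ on $F$ and sends $\gamma$ to $\gamma^{-1}$. Hence $\gamma$ is admissible.

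(2) At each $\tau$, the eigenvalues of $\gamma$ are distinct and have absolute value $1$. If $\gamma\in U(\Q)$, its eigenlines are therefore $J_\tau$-orthogonal, and exactly $a_\tau$ of them are positive. Their sum is the only $\gamma$-stable positive subspace of dimension $a_\tau$.

In the twisted case, the fixed points of $\gamma$ on $\wt X$ are the families of forms for which its eigenlines are orthogonal. They form an affine space under a real vector group, namely the quotient of $(L\otimes\R)^\times$ by $\R_{>0}$ and by its maximal compact subgroup. This affine space is stable under $\delta\theta$ and contains all fixed points of $\delta\theta$. Since $\delta\in\mathcal M$, we have $\delta\theta(x)\delta^{-1}=\bar x^{-1}$ for $x\in(L\otimes\R)^\times$. So $\delta\theta$ acts by an affine map with linear part $-1$, which has exactly one fixed point.
\end{proof}

Thus Lemma \ref{lem:Lefschetz} applies to both sides of Proposition \ref{prop:comparison}. We group the terms according to the $D^\times$-conjugacy class of the admissible element $\gamma$ or $\cN\delta$. It suffices to compare the contributions of one class. We fix an admissible $\gamma\in D^\times$, with $L$, $\lambda$ and $b$ as above.

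\subsubsection{The contribution of one class}
Put
\[T=\{x\in L^\times:x\bar x=1\},\qquad C=L_0^\times/\{x\bar x:x\in L^\times\},\qquad P(y)=\{g\in D^\times:gg^*=yb\}\quad(y\in L_0^\times).\]
Define $T_v$, $C_v$ and $P_v(y)$ in the same way from $L_v$ and $D_v$. The groups $C_v$ are finite. Each $P_v(y)$ is either empty or a coset $gU_v$, which carries the measure of $U_v$. For finite $v$, give the maximal compact subgroup of $T_v$ volume $1$, and define two functions on $C_v$ by
\[A_v(y)=\int_{T_v\backslash P_v(y)}f_v(g^{-1}\gamma g)\,dg,\qquad \wt A_v(y)=\int_{T_v\backslash D_v^\times}\phi_v(g^{-1}\lambda yb\,\theta(g))\,dg .\]
The first is zero or a regular semisimple orbital integral, so it converges. The proof of Lemma \ref{lem:local} shows that the second converges too. For real $v$, put $\wt A_v(y)=1$, and put $A_v(y)=1$ or $0$ according as $P_v(y)$ is nonempty or empty.

The centralizer of $\gamma$ in $D^\times$ is $L^\times$. For $x\in L^\times$ we have $x(\lambda yb)\theta(x)^{-1}=\lambda x\bar xyb$ and $xP(y)=P(x\bar xy)$. So \eqref{eq:param} gives the following descriptions.
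\begin{itemize}
\item The $\theta$-conjugacy classes of elements $\delta$ with $\cN\delta$ conjugate to $\gamma$ are represented by the $\lambda yb$, for $y\in C$.
\item The conjugacy classes of $U(\Q)$ inside the $D^\times$-class of $\gamma$ correspond to those $y\in C$ with $P(y)\neq\emptyset$. They are represented by $g^{-1}\gamma g$ with $g\in P(y)$.
\end{itemize}
The centralizers are $T$ and $g^{-1}Tg$ respectively. By Landherr's Hasse principle for hermitian forms over $(D,*)$ \cite[Ch.\,10, \S6]{Sch85}, $P(y)$ is nonempty if and only if $P_v(y)$ is nonempty for every place $v$.

Using \eqref{eq:swap}, we find that the contributions of $\gamma$ to the twisted and the untwisted Lefschetz number are $\vol(T\backslash\prod'_{v\nmid\infty}T_v)\tr\xi(\gamma)$ times
\begin{equation}\label{eq:sums}
\wt B=\sum_{y\in C}\prod_v\wt A_v(y)\qquad\text{and}\qquad B=\sum_{y\in C}\prod_vA_v(y)
\end{equation}
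respectively. The products run over all places of $F_0$. We must show that $\wt B=\kappa B$.

\subsubsection{The local comparison}
\begin{lem}\label{lem:local}
\begin{enumerate}
\item For finite $v$ we have $\sum_{C_v}\wt A_v=\sum_{C_v}A_v$.
\item For almost all $v$, both $A_v$ and $\wt A_v$ are the characteristic function of $1\in C_v$.
\item For the real place $v$ below $\tau\in\Phi$ we have $\sum_{C_v}\wt A_v=2^n$ and $\sum_{C_v}A_v=\binom n{a_\tau}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $v$ splits in $F$. Then $C_v=1$, and projection to $D_w^\times$ identifies $T_v$ with $L_w^\times$ and $P_v(1)$ with $D_w^\times$. Write $\lambda b=(\delta_1,\delta_2)\in U_v\times U_v$, so that $\delta_1\delta_2$ is the image of $\gamma$ in $D_w^\times$. The integrand of $\wt A_v(1)$ is $f_v(g_1^{-1}\delta_1g_2)\,1_{K_v}(g_2^{-1}\delta_2g_1)$. Integration over $g_2$ gives $f_v(g_1^{-1}\delta_1\delta_2g_1)$, so $\wt A_v(1)=A_v(1)$.

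Suppose that $v$ does not split. If no $D_v^\times$-conjugate of $\gamma$ lies in $\wt K_v$, both functions vanish, since $\cN\Omega_v\subset\wt K_v$. Otherwise we choose $\lambda_v\in L_v^\times$ with $\lambda_v/\bar\lambda_v=\gamma$ as follows.
\begin{itemize}
\item For $v\in S$, take $\lambda_v=(1+\gamma)/2$.
\item For $v\notin S$, take any solution in $\cO_{F_v}[\gamma]^\times$. One is $\alpha+\bar\alpha\gamma$, where $\alpha\in\cO_{F_v}^\times$ is such that the residue of $-\alpha/\bar\alpha$ is not a root of the reduction of the characteristic polynomial of $\gamma$. Such an $\alpha$ exists because this residue takes $Nv+1>n$ values, where $Nv$ is the order of the residue field of $v$.
\end{itemize}
Let $y\in L_{0,v}^\times$ and $g\in D_v^\times$. The element $\delta'=g^{-1}\lambda_vyb\,\theta(g)$ satisfies $\cN\delta'=g^{-1}\gamma g$, and it is the product of $g^{-1}\lambda_vg$ and the hermitian element $g^{-1}yb\,\theta(g)$. Therefore
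\[\delta'\in\Omega_v\iff g^{-1}\gamma g\in\wt K_v\ \text{ and }\ g^{-1}yb\,\theta(g)\in Q_v .\]
For $v\in S$ this is the definition of $\Omega_v$. For $v\notin S$ it holds because $g^{-1}\gamma g\in\cO_v^\times$ implies $g^{-1}\lambda_vg\in\cO_v^\times$.

The condition $g^{-1}yb\,\theta(g)\in Q_v$ says that $g\wt K_v$ meets $P_v(y)$. The intersection is then a single coset of $K_v$. So inclusion induces a $T_v$-equivariant bijection
\[\{g\in P_v(y):g^{-1}\gamma g\in K_v\}/K_v\ \xrightarrow{\ \sim\ }\ \{g\in D_v^\times:g^{-1}\lambda_vyb\,\theta(g)\in\Omega_v\}/\wt K_v .\]
On each side, sum the inverse volumes of the stabilizers over the $T_v$-orbits. This gives
\begin{equation}\label{eq:translate}
A_v(y)=\wt A_v(y\lambda_v/\lambda).
\end{equation}
Since $\lambda_v/\lambda\in L_{0,v}^\times$, part (1) follows.

(2) For almost all $v$ the following hold: $v\notin S$; $\phi_v=1_{\cO_v^\times}$; the elements $\gamma,\lambda,b$ lie in $\cO_v^\times$; $\cO_{F_v}[\gamma]=\cO_{L_v}$; and $L_v/L_{0,v}$ is unramified. Suppose that the integrand of $\wt A_v(y)$ is nonzero at $g$. Then $g^{-1}\gamma g\in\cO_v^\times$, so the lattice $g\cO_{F_v}^n$ is an $\cO_{L_v}$-module, necessarily free of rank one. Hence $g\in x\cO_v^\times$ for some $x\in L_v^\times$. For such a $g$, the integrand is nonzero exactly when $y/x\bar x$ is a unit. Every unit of $L_{0,v}$ is the norm of a unit of $L_v$. So $\wt A_v$ is supported at $1\in C_v$, and $\wt A_v(1)=\vol(T_v\backslash T_v\cO_v^\times)=1$. The proof of (1) gives $A_v=\wt A_v$, since in \eqref{eq:translate} we may take $\lambda_v=\lambda$.

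(3) Choose an isomorphism $D_v\cong M_n(\C)$ that makes $L_v$ the algebra of diagonal matrices. Then $g^*=J\,{}^t\bar gJ^{-1}$ for a hermitian matrix $J$ of signature $(a_\tau,n-a_\tau)$. The conditions $b\in\mathcal M$ and $b=b^*$ say that $bJ$ is real and diagonal. So $C_v$ is identified with the $2^n$ possible sign patterns of $ybJ$. The equation $gg^*=yb$ reads $gJ\,{}^t\bar g=ybJ$. It is solvable exactly when $a_\tau$ of the signs are positive.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:comparison}}
Since $L_0$ is a field, Hasse's norm theorem and Artin reciprocity give an exact sequence
\[1\longrightarrow C\longrightarrow\bigoplus_vC_v\xrightarrow{\ \eta\ }\{\pm1\}\longrightarrow1 .\]
Here $\eta$ is the quadratic id\`ele class character of $L/L_0$. As $L=L_0F$, we have $\eta=\eta_{F/F_0}\circ N_{L_0/F_0}$. By Lemma \ref{lem:local}(2), the products $\prod_vA_v$ and $\prod_v\wt A_v$ are finitely supported functions on $\bigoplus_vC_v$.

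Suppose that $\prod_vA_v(y_v)\ne0$. Then $y_vb=g_vg_v^*$ for each $v$, with $g_v\in D_v^\times$. Taking reduced norms, we see that $N_{L_0/F_0}(y_v)\Nrd(b)$ is a norm from $F_v$. Since $\Nrd(b)\in F_0^\times$, it follows that $\eta((y_v)_v)=1$. Thus $\prod_vA_v$ is supported on $C$, and
\[B=\prod_v\sum_{C_v}A_v .\]
On the twisted side, changing one sign at one real place changes the sign of $\eta$ and leaves $\prod_v\wt A_v$ unchanged. Hence
\[\wt B=\frac12\prod_v\sum_{C_v}\wt A_v .\]
Parts (1) and (3) of Lemma \ref{lem:local} now give $\wt B=\kappa B$. \qed

\subsection{Finishing the proof of Theorem \ref{thm:BC}}
We identify $H^i_\xi$ with Betti cohomology.

\begin{lem}\label{lem:restriction}
The $U(\A_f)$-equivariant restriction map $H^i_\xi\to H^i_U$ is surjective, and it is nonzero on every nonzero $G(\A_f)$-submodule.
\end{lem}
\begin{proof}
Let $K\subset G(\A_f)$ be small, so that in particular $\nu(K)\cap\Q^\times=1$. The map
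\[U(\Q)\backslash X\times U(\A_f)/(K\cap U(\A_f))\longrightarrow\Sh_K(\C)\]
is then injective, as one sees by applying $\nu$. It is a local diffeomorphism of compact manifolds, so its image is a union of connected components. This gives surjectivity. By real approximation, $G(\Q)$ acts transitively on the components of $X_\infty$. So every component of $\Sh_K(\C)$ is the image of some $X\times\{g\}$. If a class is nonzero on that component, its translate by $g$ is nonzero on the image of $X\times\{1\}$.
\end{proof}

Let $\pi_f$ occur in $H^i_\xi$. By Lemma \ref{lem:restriction}, its image in $H^i_U$ is nonzero. In \S\ref{sec:test}, take $S$ and $m$ so large that this image has nonzero vectors fixed by $K=\prod_vK_v$. Let $\wt K'$ be obtained from $\prod_v\wt K_v$ by shrinking the factors at the non-split places of $S$ until each $\Omega_v$ is bi-invariant.

Let $\Sigma$ be the set of places $v\ne v_0$ above split primes. It contains all places above $p$. Put
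\[\cH={\bigotimes_{v\in\Sigma}}'\,\cH(U_v,K_v),\qquad \mathfrak m={\bigotimes_{v\in\Sigma}}'\,\pi_v^{K_v}.\]
Then $\mathfrak m$ is a simple $\cH$-module. The algebra $\cH$ acts on the finite-dimensional space $\bigoplus_k(H_U^k)^K$. Through $f_v\mapsto f_v\otimes1_{K_v}$, it also acts on the finite-dimensional space $\bigoplus_k(\wt H^k)^{\wt K'}$. Both modules are semisimple. So there is an $e\in\cH$ that acts on both as the projector onto the $\mathfrak m$-isotypic part.

The space $N=\bigoplus_ke(H^k_U)^K$ is nonzero in degree $i$. Suppose it is nonzero in degree $k$. By the surjectivity in Lemma \ref{lem:restriction}, some $\pi_f'$ occurring in $H^k_\xi$ has $\pi'_v\cong\pi_v$ for all $v\in\Sigma$. Lemma \ref{lem:parity} then gives $k\equiv i\pmod 2$.

Let $f$ be the function equal to $e$ at $\Sigma$, to $1_{It^rI}$ at $v_0$, and to $1_{K_v}$ elsewhere. It is a finite sum of functions of the kind considered in \S\ref{sec:test}. Let $\phi$ be the corresponding sum on $\wt G(\A_f)$. By Proposition \ref{prop:comparison},
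\[\sum_k(-1)^k\tr(\phi\theta\mid\wt H^k)=\kappa\sum_k(-1)^k\tr(f\mid H_U^k)=(-1)^i\kappa\,\tr\big((1_{ItI})^r\mid N\big).\]
The operator $1_{ItI}$ is invertible on $N\neq0$, so it is not nilpotent. We can therefore choose $r\ge1$ for which the right side is nonzero.

The operator $\phi$ preserves the $\wt G(\A_f)$-isotypic components of $\wt H^k$, while $\theta$ carries the component of $\Pi_f$ to that of $\Pi_f\circ\theta$. So some $\wt H^k$ has a constituent $\Pi_f$ with $\Pi_f\circ\theta\cong\Pi_f$ and $\Pi_f(\phi)\ne0$. It is the finite part of a regular algebraic $\Pi\subset L^2(\wt G(\Q)\R_{>0}\backslash\wt G(\A))$.

The image of $\Pi_f(\phi)$ lies in $e\,\Pi_f^{\wt K'}$, so $\Pi_f^{\wt K'}$ contains $\mathfrak m$. An irreducible representation with nonzero $K_v$-invariants is determined by its Hecke module. Hence $\Pi_w\cong\pi_w$ for each $v\in\Sigma$ and the chosen $w|v$. Finally, $\Pi_{w^c}\cong\Pi_w\circ\theta\cong\pi_{w^c}$. This proves Theorem \ref{thm:BC}, and with it Theorem \ref{thm:main}. \qed

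\end{document}
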